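\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title[Prescribed Birkhoff spectra]{Piecewise linear interval maps with prescribed Birkhoff spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhyp}{\dim_{\rm hyp}}

\begin{document}

\begin{abstract}
We prove that every upper semicontinuous function from $[\eps,1-\eps]$ to $[\eps,1]$ is, on this interval, the Hausdorff dimension spectrum of a digit frequency for a topologically exact piecewise linear map with at most $19$ branches. The hyperbolic dimension of the map is at most $\eps$. Thus the part of the Birkhoff spectrum left open by Jordan and Rams is not governed by any form of the usual variational principle, and the set of all points at which the frequency exists can have arbitrarily small dimension. We also find where this behaviour begins. For every piecewise linear map, the points whose $n$th cylinder shrinks faster than $\exp(-C\log^2n)$ for all $C$ have dimension at most the hyperbolic dimension, and the exponent $2$ is optimal.
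\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a map of $[0,1]$ and let $f:[0,1]\to\R$ be a potential. We write
\[
A(x,f)=\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}f(T^ix),\qquad L_a=\{x:\ A(x,f)=a\},
\]
and call $a\mapsto\dim_HL_a$ the Birkhoff spectrum of $f$. If $f$ is the indicator of a branch of $T$, then $A(x,f)$ is the frequency of a digit. We ask what the spectrum can look like when $T$ has finitely many monotone branches.

The first spectra were computed by Besicovitch and Eggleston \cite{Be,E}. For expanding Markov maps, Barreira and Saussol \cite{BS} and Feng, Lau and Wu \cite{FLW} expressed $\dim_HL_a$ through the entropies and Lyapunov exponents of invariant measures. This conditional variational principle was carried over to parabolic Markov maps by Johansson, Jordan, \"Oberg and Pollicott \cite{JJOP}, and to a class of smooth maps with critical points by Chung \cite{C}. For general piecewise monotone maps, Hofbauer \cite{H3} found the entropy spectrum, and Jordan and Rams \cite{JR} found the dimension of the part of $L_a$ where the lower Lyapunov exponent is positive. They left the dimension of $L_a$ itself open. On a certain interval of parabolic levels they showed that it is at least the hyperbolic dimension of $T$. The recent theorem of Arima \cite{A} for topologically exact smooth maps stops at the same place: it determines $\dim_HL_a$ wherever the predicted value is below the hyperbolic dimension, and gives a lower bound elsewhere.

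With infinitely many branches the principle can fail, because orbits can escape to infinity. Iommi, Jordan and Todd \cite{IJT} obtained a discontinuous spectrum in this way, using the dissipative maps studied in \cite{SV,BT}, which model the wild attractors of \cite{BKNS}. There are also theorems that prescribe multifractal spectra or pressure functions \cite{Ba,KQ,HLT}. They use the infinitely many degrees of freedom of a measure or of a continuous potential.

We show that the problem left open in \cite{JR} has the worst possible answer, already for the simplest maps and potentials. In one eight-parameter family of piecewise linear maps, the frequency spectrum of one digit runs through all upper semicontinuous functions $[\eps,1-\eps]\to[\eps,1]$, while the hyperbolic dimension stays below $\eps$. In the other direction, we show that the hyperbolic dimension controls far more points than those with positive exponent, and we determine how far this control extends. Section 2 fixes the notation, and the precise statements are in Section 3.

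\section{Piecewise monotone maps}

By a \emph{piecewise monotone map} we mean a map $T:[0,1]\to[0,1]$ together with finitely many \emph{partition points}, including $0$ and $1$. On each complementary interval, called a \emph{branch}, $T$ is $C^1$ and $\log|T'|$ extends continuously to the closure. The map is \emph{piecewise linear} if $T'$ is constant on each branch. It is \emph{topologically exact} if every open interval has an iterate containing $(0,1)$. Only countably many points ever hit a partition point, and we ignore them.

The branches are the letters of an alphabet. A point $x$ \emph{follows} a word $w=w_0\dots w_{n-1}$ of length $|w|=n$ if $T^ix$ lies in the branch $w_i$ for all $i<n$. The points following $w$ form an open interval. If it is nonempty, it is called an \emph{$n$-cylinder}. We write $\mathcal Z_n$ for the family of $n$-cylinders and $Z_n(x)$ for the one containing $x$. The distortion up to time $n$ is
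\[
\Theta_n=\sup\Big\{\log\frac{|(T^k)'(x)|}{|(T^k)'(y)|}:\ k\le n,\ x,y\in Z\in\mathcal Z_k\Big\}.
\]
It vanishes for piecewise linear maps.

The lower and upper limits of $\frac1n\log|(T^n)'(x)|$ are denoted by $\underline\chi(x)$ and $\overline\chi(x)$. For an invariant probability measure $\mu$, let $h(\mu)$ be its entropy and $\chi(\mu)=\int\log|T'|\,d\mu$. If $\mu$ is ergodic and $h(\mu)>0$, then $\chi(\mu)\ge h(\mu)$ by Ruelle's inequality (see \cite{H2}). The \emph{hyperbolic dimension} of $T$ is
\[
\dhyp T=\sup\Big\{\frac{h(\mu)}{\chi(\mu)}:\ \mu\text{ ergodic},\ h(\mu)>0\Big\},
\]
with $\sup\emptyset=0$. We will use the following special case of a theorem of Hofbauer and Raith \cite{HR}.

\begin{prop}\label{prop:HR}
If $T$ is piecewise linear and $\mu$ is ergodic with $h(\mu)>0$, then every set of full measure has Hausdorff dimension at least $h(\mu)/\chi(\mu)$.
\end{prop}

\section{Birkhoff spectra and hyperbolic dimension}

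For a transitive expanding Markov map and a continuous potential, the conditional variational principle \cite{BS,FLW} reads
\begin{equation}\label{eq:cvp}
\dim_HL_a=\sup\Big\{\frac{h(\mu)}{\chi(\mu)}:\ \mu\text{ invariant},\ \int f\,d\mu=a\Big\}.
\end{equation}
Since $h$ and $\chi$ are affine, such a spectrum is first nondecreasing and then nonincreasing.

Now let $T$ be piecewise monotone and topologically exact, and let $f$ be regular in the sense of \cite{JR}, for instance piecewise continuous. Let $H$ be the set of limits of $\int f\,d\mu_n$, where the $\mu_n$ are nonatomic ergodic measures on Markov subsets. Let $H_p\subset H$ be the set of limits that can be reached with $\chi(\mu_n)\to0$. Jordan and Rams proved that for $a$ in the interior of $H$ the dimension of $L_a\cap\{\underline\chi>0\}$ is given by \eqref{eq:cvp}, with the supremum over ergodic measures. They also proved that
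\begin{equation}\label{eq:JR}
\dim_HL_a\ge\dhyp T\qquad\text{for }a\in H_p.
\end{equation}
When $\dhyp T=1$, as in their examples, \eqref{eq:JR} is an equality. One might hope that the spectrum is always constant on $H_p$, or at least that it keeps the shape forced by \eqref{eq:cvp}.

\subsection{The main results}

\begin{thm}\label{thm:main}
Let $0<\eps<1/4$ and let $g:[\eps,1-\eps]\to[\eps,1]$ be upper semicontinuous. There is a topologically exact piecewise linear map $T$ with at most $19$ branches such that, if $f$ is the indicator of the last branch, the following hold.
\begin{enumerate}
\item $\dim_HL_a=g(a)$ for every $a\in[\eps,1-\eps]$, and $\dim_HL_a\le\eps$ for all other $a$.
\item The set $\bigcup_aL_a$ of points where the frequency exists has dimension $\max g$.
\item $\dim_H\{\overline\chi>0\}\le\eps$, and hence $\dhyp T\le\eps$.
\item For $a\in[\eps,1-\eps]$, the set $L_a$ has a subset of dimension $g(a)$ on which
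\[
\limsup_{n\to\infty}\frac{-\log|Z_n(x)|}{(\log n)^2/\log\log n}>0.
\]
\end{enumerate}
The same statements hold for a $C^\infty$ potential that depends only on $\eps$. For fixed $\eps$, all the maps belong to one eight-parameter family.
\end{thm}

To state the second result, put
\[
D_*=\Big\{x:\ \limsup_{n\to\infty}\frac{-\log|Z_n(x)|}{(\log n)^2}=\infty\Big\}.
\]

\begin{thm}\label{thm:log}
Let $T$ be piecewise monotone. For $\dhyp T<t\le1$ and $n\ge2$,
\begin{equation}\label{eq:sum}
\sum_{Z\in\mathcal Z_n}|Z|^t\le\exp\big(C\log n\,(\log n+\Theta_n)\big),
\end{equation}
where $C$ depends only on the number of branches. If $\Theta_n=O(\log n)$, in particular if $T$ is piecewise linear, then $\dim_HD_*\le\dhyp T$.
\end{thm}

So for piecewise linear maps any excess in \eqref{eq:JR} comes from points outside $D_*$. By Theorem \ref{thm:main}(4), the bound on $\dim_HD_*$ becomes false if the exponent $2$ in the definition of $D_*$ is replaced by a smaller one.

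In Section 4 we construct the map, and in Section 5 we compute its spectrum. Theorem \ref{thm:log} is proved in Section 6, independently of these two sections. Section 7 contains examples.

\section{Construction of the map}

The map has one long contracting branch and some short expanding ones. Most points of the long branch are squeezed into ever thinner intervals $I_0,I_1,\dots$. Each $I_k$ contains a discontinuity. The part of $I_k$ to its left is sent onto $I_{k+1}$. The part to its right makes a loop back to $I_k$, apart from tiny pieces that return to unit scale. Two loops out of three are strongly contracting. The third is almost neutral, and we choose both its digit frequency and the number of times a typical point repeats it. These numbers behave like the digits of a Cantor series, and they determine the spectrum.

The difficulty is to do this with finitely many discontinuities. We arrange that the orbit of each discontinuity falls into one of the tiny returning pieces, after which it can be steered again. The general plan, a nested choice of parameters producing long passages near almost periodic orbits, goes back to work on quadratic maps such as \cite{HK}.

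\subsection{Preparation -- the family}

Fix $s\ge100$ with $18s^{-\eps}<1/2$. Then fix an integer $M$, sufficiently large in terms of $\eps$ and $s$. Divide $[0,1]$, from left to right, into open intervals
\[
B_1,\ B_2,\ B_3,\ G_0^-,\ G_0^+,\ G_1^-,\ G_1^+,\ G_2^-,\ G_2^+,\ B_4,\ B_0,\ B_5,\ B_6 .
\]
Here $|B_4|=s^{-\sqrt2}$, $|B_5|\in[1/(2s),1/s]$, and all other intervals except $B_0$ have length $1/s$. Thus $|B_0|$ varies in an interval $U_0\subset[1/2,1]$ of length $1/(2s)$.

Each of $B_1,\dots,B_6$ is mapped linearly and increasingly onto $(0,1)$. The interval $B_0$ is mapped with slope $s^{-M}$ onto an interval $(y^-,y^+)\subset(0,1)$. The letter of $B_i$ is $i$.

Let $c_i$ be the point between $G_i^-$ and $G_i^+$, with indices taken modulo $3$. The six symbols $\sigma=c_i^\pm$ are called \emph{sides}. On the interval $G_i^\pm$ belonging to $\sigma$ we put
\[
T(x)=v_\sigma+s(x-c_i)\pmod 1,\qquad v_\sigma\in[0,1].
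\]
Each $G_i^\pm$ consists of at most two branches. The one adjacent to $c_i$ has the letter $\sigma$ and is given by the formula without reduction; we allow it to be empty. In total there are at most $19$ branches, and the parameters are $y^-$, $y^+$ and the six numbers $v_\sigma$.

Our words will use only the letters $0,1,2,3,4,6$ and the six letters $\sigma$. For such a word $w$, let $T_w:\R\to\R$ be the composition of the corresponding affine maps, in the order in which they are applied. Its slope $\Lambda(w)$ does not depend on the parameters, and its constant term is an affine function of them. We say that $w$ \emph{covers} an open interval $I$ if every point of $T_w^{-1}(I)$ follows $w$.

The \emph{weight} $\|w\|$ is the sum of $|\log_s(\text{slope})|$ over the letters of $w$, and $\|w\|_+$ is the same sum over the letters other than $0$. Thus
\begin{equation}\label{eq:weight}
\log_s\Lambda(w)=2\|w\|_+-\|w\|,\qquad |w|\le\min\big(\|w\|,\ \|w\|_++\|w\|/M\big).
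\end{equation}

The input of the construction is a sequence
\[
(a_n,q_n)\in[\eps,1-\eps]\times[\eps,1],\qquad n\ge1,
\]
which will be chosen in Section 5.

\subsection{The words}

Step $k\ge0$ leads from stage $k$ to stage $k+1$. It is \emph{neutral} if $k=3n-1$ for some $n\ge1$, and \emph{contracting} otherwise. Put $m_k=0$ for neutral steps and $m_k=M(k+3)^2$ for contracting steps.

At stage $k$ we have words $W_k$ and $K_k^-$, a word $K_k^+$ if $k\ge1$, and a word $w_k(\sigma)$ for each side. We start with $W_0=0$, $K_0^-=4$ and $w_0(\sigma)=\sigma$. Write $\ell_k=\|W_k\|$ and $w_k^\pm=w_k(c_k^\pm)$.

Step $k$ uses a word $F_k$ in the letters $1,4,6$. It is empty if the step is contracting, and is chosen in Lemma \ref{lem:words} otherwise. Define, in this order,
\begin{gather*}
V_k=W_kw_k^+F_k,\qquad W_{k+1}=V_k^{m_k}W_kw_k^-,\qquad K_k=K_k^-\,6^{\lceil10\ell_{k+1}\rceil},\\
K_{k+1}^-=V_k^{m_k}K_k\,6,\qquad K_{k+1}^+=V_k^{m_k+1}K_k,\qquad w_{k+1}(c_k^+)=w_k^+F_kK_k\,1.
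\end{gather*}
If $k\ge1$, put also
\[
w_{k+1}(c_{k-1}^-)=\begin{cases}
w_k(c_{k-1}^-)\,w_k^+V_k^{m_k+1}K_k\,3&\text{if step $k$ is contracting},\\
w_k(c_{k-1}^-)\,w_k^+F_kK_k^+\,3&\text{if step $k$ is neutral}.
\end{cases}
\]
The words of the other sides do not change. The word $V_k$ is the loop of step $k$, and we write $\lambda_k=\Lambda(V_k)$. Directly from the definitions,
\begin{equation}\label{eq:growth}
\ell_{k+1}\ge(m_k+1)\ell_k,\qquad \ell_{k+1}\ge m_k\|V_k\|,\qquad\ell_{k+2}\ge M(k+3)^2\ell_k .
\end{equation}
In particular $\ell_k\ge M^{(k+1)/2}$ for all $k$, and $\ell_k\ge M^3$ for $k\ge2$.

\begin{lem}\label{lem:words}
The words $F_k$ can be chosen so that the following hold for all $k$.
\begin{enumerate}
\item[(i)] $\ell_{k+1}\le2(m_k+1)\ell_k$ and $\Lambda(W_k)\le s^{-\ell_k/2}$. For a contracting step, $s^{-2\ell_k}\le\lambda_k\le s^{-\ell_k/2}$.
\item[(ii)] For $k=3n-1$, the numbers $p_n=|V_k|$ and $Q_n=1/\log\lambda_k$ satisfy
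\[
\tfrac12\ell_k\le p_n\le2\ell_k,\qquad 2\le\tfrac12\ell_k^{q_n/2}\le Q_n\le\ell_k^{q_n/2},
\]
and the letter $6$ occurs exactly $\lfloor a_np_n\rfloor$ times in $V_k$.
\item[(iii)] $\lambda_k^{m_k+1}\ge s^{-2\ell_{k+1}}$, $\Lambda(K_k)\ge s^{10\ell_{k+1}}$ and $\Lambda(K_{k+1}^\pm)\ge s^{8\ell_{k+1}}$.
\item[(iv)] $|w_k^-|\ge\ell_{k-2}$ if $k\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta_k=100/(M(k+1)^2)$ and $\beta=1000/M$. We may assume $\beta\le\eps/10$. We argue by induction, carrying two further statements, both true for $k=0$:
\begin{itemize}
\item every word of stage $k$ has weight at most $100\ell_k$, and at most $21\ell_k$ if step $k-1$ was contracting;
\item $\|W_k\|_+\le2(\beta_0+\dots+\beta_{k-1})\ell_k$.
\end{itemize}

For $k\ge2$, the word $w_k^+$ was already present at stage $k-2$, and $w_k^-$ at stage $k-1$. For $k\le1$ both are single letters of weight $1$. Hence \eqref{eq:growth} gives
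\[
\|w_k^+\|\le\beta_k\ell_k,\qquad\|w_k^-\|\le\beta_k\ell_{k+1}.
\]
The word $W_{k+1}$ consists of $m_k+1$ copies of $W_k$, $m_k$ copies of $w_k^+$ and one copy of $w_k^-$. This yields the second statement at stage $k+1$ and the upper bound on $\ell_{k+1}$. Since $\|W_k\|_+\le330\ell_k/M$, we get from \eqref{eq:weight} that $\Lambda(W_k)\le s^{-\ell_k/2}$ and
\begin{equation}\label{eq:Ww}
\big|\log_s\Lambda(W_kw_k^+)+\ell_k\big|\le\beta\ell_k,\qquad|W_kw_k^+|\le\beta\ell_k .
\end{equation}
This proves (i).

Let $k=3n-1$ and $\delta=\ell_k^{-q_n/2}/\log s$. As $\sqrt2$ is badly approximable, its first $O(1/\delta)$ multiples meet every interval of length $\delta$ modulo $1$. So there are integers $i,j$ with $0\le i=O(\sqrt{\ell_k}\log s)$ and
\[
\log_s\Lambda(W_kw_k^+)+j+i\sqrt2\in[\delta,2\delta].
\]
Since $\ell_k\ge M^3$, we have $i\le\beta\ell_k/2$, and then $|j-\ell_k|\le2\beta\ell_k$ by \eqref{eq:Ww}. Let $F_k$ consist of $i$ letters $4$ and $j$ letters from $\{1,6\}$. Then $Q_n$ is as required, and $j\le p_n\le j+2\beta\ell_k$. From $\eps\le a_n\le1-\eps$ we get
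\[
|W_kw_k^+|\le\beta\ell_k\le\lfloor a_np_n\rfloor\le j.
\]
So the $j$ letters can be chosen to give the right number of sixes. This proves (ii), and we note that $\|V_k\|\le3\ell_k$.

For either type of step, \eqref{eq:growth} and (ii) show that $\lambda_k^{m_k}$ and $\lambda_k^{m_k+1}$ are at least $s^{-2\ell_{k+1}}$. As $\Lambda(K_k^-)\ge1$, this gives (iii). For $k\ge3$ the word $w_k^-$ was made in step $k-2$. It contains $K_{k-2}$ or $K_{k-3}$, which gives (iv).

Finally, let $b_k$ be the largest weight of a word of stage $k$. Since $(m_k+2)\|V_k\|\le6\ell_{k+1}$, the definitions give $b_{k+1}\le2b_k+20\ell_{k+1}$. This is at most $21\ell_{k+1}$ for a contracting step. A neutral step follows a contracting one, so there it is at most $62\ell_{k+1}$.
\end{proof}

The \emph{digit set} of step $k$ is $J_k=\{0,\dots,m_k+1\}$ if the step is contracting, and $J_k=\{0,1,2,\dots\}$ if it is neutral. Put
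\[
S_k=\sum_{j\in J_k}\lambda_k^{-j},\qquad\eta_k=s^{-7\ell_k},\qquad
U_{k+1}=\frac1{\lambda_k^{m_k}S_k}\Big[\min U_k,\ \frac{\max U_k}{1+2\eta_k}\Big].
\]
The intervals $U_k$ are nonempty, because $\prod_k(1+2\eta_k)\le1+1/(2s)$.

\begin{lem}\label{lem:small}
Let $u'\in U_{k+1}$ and $d=\lambda_k^{m_k}u'$. Then $\Lambda(K_k)^{-1}\le\eta_k\lambda_kd$. For a neutral step also $\Lambda(K_k^+)^{-1}\le\eta_k\lambda_kd$.
\end{lem}

\begin{proof}
We show by induction that $\min U_k\ge s^{-\ell_k}$. For a contracting step, $\lambda_k^{m_k}S_k\le2/\lambda_k\le s^{3\ell_k}$, so $\min U_{k+1}\ge s^{-4\ell_k}\ge s^{-\ell_{k+1}/2}$. A neutral step therefore starts with $\min U_k\ge s^{-\ell_k/2}$. It has $S_k\le1+Q_n\le s^{\ell_k/2}$, so $\min U_{k+1}\ge s^{-\ell_k}$.

Consequently $\lambda_kd\ge s^{-3\ell_{k+1}}$ in the contracting case and $\lambda_kd\ge s^{-\ell_k}$ in the neutral case. Now apply Lemma \ref{lem:words}(iii).
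\end{proof}

\subsection{The parameters}

All six sides are \emph{free} at stage $0$. At stage $k\ge1$, all except $c_{k-1}^-$ are free. Let $\Omega_k$ be the set of vectors $\omega=(y^-,y^+,(v_\sigma))$, with $\sigma$ running over the free sides, such that all coordinates lie in $[0,1]$ and
\[
(y^+-y^-)/\Lambda(W_k)\in U_k .
\]
This set is compact and nonempty, and $\Omega_0$ is the parameter space of our family.

\begin{prop}\label{prop:par}
There are affine maps $\Psi_k:\Omega_{k+1}\to\Omega_k$ such that, for every $k$ and every $\omega\in\Omega_k$, the map with parameter $\Psi_0\circ\dots\circ\Psi_{k-1}(\omega)$ has the following properties.
\begin{enumerate}
\item[(P1)] $W_k$ covers $I_k=(y^-,y^+)$. We write $E_k=T_{W_k}^{-1}(I_k)\subset B_0$.
\item[(P2)] If $\sigma=c_i^\pm$ is free and $w=w_k(\sigma)$, then $T_w(c_i)=v_\sigma$. The word $w$ covers $(v_\sigma,1)$ if $\sigma=c_i^+$, and $(0,v_\sigma)$ if $\sigma=c_i^-$.
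\item[(P3)] If $k\ge1$ and $w=w_k(c_{k-1}^-)$, then $T_w(c_{k-1})=y^+$ and $w$ covers $I_k$.
\item[(P4)] $T_{K_k^-}$ sends the left endpoint of $E_k$ to $1$, and $K_k^-$ covers $(0,1)$. If $k\ge1$, then $T_{K_k^+}$ sends the right endpoint of $E_k$ to $v_{c_{k-1}^+}/s$, and $K_k^+$ covers $(v_{c_{k-1}^+}/s,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k=0$ the properties hold by the definition of the family. Assume them at stage $k$. We drop the index $k$ from $c_k,m_k,\lambda_k,\eta_k,S_k$ and from the words. Let $\omega'\in\Omega_{k+1}$, with coordinates marked by primes. We must define $\omega=\Psi_k(\omega')$.

\smallskip
\emph{The model of the loop.} Write $v=v'_{c_k^+}$ and $\tilde v=v'_{c_{k-1}^-}$; for $k=0$ take $\tilde v=0$ instead. Put
\[
d=\lambda^m\,\frac{y'^+-y'^-}{\Lambda(W_{k+1})},\qquad\xi=\frac{1-v/s}{\Lambda(K)},\qquad\Phi(z)=\lambda(z-d)-\xi .
\]
Define $\tilde\xi>0$ and $u$ by
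\begin{align*}
\tilde\xi&=\frac{1-(2+\tilde v)/s}{\Lambda(K)},&\Phi^{m+2}(u)&=-\tilde\xi&&\text{(contracting step)},\\
\tilde\xi&=\frac{2+\tilde v-v'_{c_{k-1}^+}}{s\Lambda(K^+)},&\Phi(u)&=u+\tilde\xi&&\text{(neutral step)}.
\end{align*}
The numbers $d,\xi,\tilde\xi,u$ are affine functions of $\omega'$. For $j\in J_k$ let
\[
P_j=\Phi^{-j}(0,d),\qquad R_j=\Phi^{-j-1}(-\xi,0)\cap(0,u),
\]
and for a neutral step let $R_j'=\Phi^{-j-1}(u,u+\tilde\xi)$.

Since $\Phi(d)=-\xi$, the intervals $P_0,R_0,P_1,R_1,\dots$ are consecutive. In a contracting step $\tilde\xi<\xi$, so they fill $(0,u)$, and only the last one, $R_{m+1}$, is truncated. In a neutral step they fill the interval between $0$ and the fixed point of $\Phi$, and the $R_j'$ fill the rest of $(0,u)$. We have $|P_j|=d\lambda^{-j}$, and $|R_j|,|R_j'|\le\eta|P_j|$ by Lemma \ref{lem:small}. Hence
\begin{equation}\label{eq:u}
dS\le u\le(1+2\eta)dS,
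\end{equation}
and so $u\in U_k$.

\smallskip
\emph{Definition of $\omega$.} Put
\[
y^-=c-\Lambda(W)d,\qquad y^+=y^-+\Lambda(W)u,\qquad v_{c^-}=y'^+ .
\]
Then $y^\pm\in[0,1]$ by Lemma \ref{lem:words}(i). For the free sides other than $c^\pm$, put $v_\sigma=v'_\sigma$. Any choice of $v_{c^+}\in[0,1]$ now gives a point $\omega\in\Omega_k$. The left endpoint $e(\omega)$ of $E_k$ is an affine function of $\omega$ with values in $\overline{B_0}$. We require
\begin{equation}\label{eq:v}
v_{c^+}=T_F^{-1}\big(e(\omega)-\xi\big).
\end{equation}
All branches in $F$ map onto $(0,1)$, so the right side always lies in $(0,1)$. The left side minus the right side is thus an affine function of $v_{c^+}$, negative at $0$ and positive at $1$. So \eqref{eq:v} has a unique solution in $(0,1)$, and it is affine in $\omega'$. This defines $\Psi_k$.

\smallskip
\emph{The loop is realised.} Use the coordinate $z=x-e(\omega)$ near $E_k$. Then $E_k=(0,u)$ and $T_W(d)=c$. By (P2) and \eqref{eq:v}, $T_V(d)=-\xi$, so $T_V=\Phi$.

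The interval $T_V(d,u)$ lies within distance $1/s$ of $B_0$, hence inside the unit interval. Its preimage under $T_F$ therefore follows $F$ and lies in $(v_{c^+},1)$. By (P2), the interval $(c,y^+)=T_W(d,u)$ follows $w^+F$. Thus $(d,u)$ follows $V$.

By (P4), the interval $(-1/\Lambda(K),0)$ follows $K$, and $T_K(z)=1+\Lambda(K)z$. In particular
\begin{equation}\label{eq:K}
T_K(-\xi,0)=(v/s,1).
\end{equation}

\smallskip
\emph{Verification at stage $k+1$.} The interval $P_m$ follows $V^mW$ and is sent onto $(y^-,c)$. By the choice of $d$ and $v_{c^-}$, the map $T_{w^-}$ sends $(y^-,c)$ onto $I_{k+1}=(y'^-,y'^+)$. This interval lies in $(0,v_{c^-})$, so $w^-$ covers it. This proves (P1) and (P3), with $E_{k+1}=P_m$.

The interval $\Phi^{-m}(-\xi,0)$ is adjacent to $P_m$ on the left and follows $V^mK$. The interval $R_m$ is adjacent to $P_m$ on the right and follows $V^{m+1}K$. By \eqref{eq:K}, both are sent onto $(v/s,1)$, which contains $B_6$. This proves (P4).

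Property (P2) has to be checked for the two words that have changed. The map $T_{w^+FK}$ sends $c$ to $v/s\in\overline{B_1}$, and the word $w^+FK$ covers $(v/s,1)$. Appending the letter $1$ gives (P2) for $c_k^+$.

Now let $k\ge1$. By (P3), the word $w_k(c_{k-1}^-)$ takes an interval with right endpoint $c_{k-1}$ onto $I_k=T_W(0,u)$. In a contracting step, $T_W(R_{m+1})$ is the right end of $I_k$. It follows $w^+V^{m+1}K$ onto $(v/s,(2+\tilde v)/s)$. In a neutral step, $T_W(R_0')$ is the right end of $I_k$. By (P4) it follows $w^+FK^+$ onto $(v_{c_{k-1}^+}/s,(2+\tilde v)/s)$. Since $B_3=(2/s,3/s)$, appending the letter $3$ gives (P2) for $c_{k-1}^-$ in both cases.
\end{proof}

By compactness there are points $\omega_k\in\Omega_k$ with $\Psi_k(\omega_{k+1})=\omega_k$ for all $k$. From now on $T$ is the map with parameter $\omega_0$. Everything in the last proof applies to $T$, for every $k$.

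\subsection{Tubes and return intervals}

We define \emph{tubes} inductively. A tube of generation $k$ is an interval $Z$ that follows a specified word $w$, with $T_w(Z)=I_k$. The only tube of generation $0$ is $B_0$.

Given a tube $Z$ of generation $k$, identify it with $E_k$ by the affine map $T_{W_k}^{-1}\circ T_w$. The subinterval $Z^j$ that corresponds to $P_j$, $j\in J_k$, is a tube of generation $k+1$. Its word is
\begin{equation}\label{eq:tube}
w\,(w_k^+F_kW_k)^j\,w_k^- .
\end{equation}
In particular $E_k$ is a tube of generation $k$, with word $W_k$. The ratio $\pi_k(j)=|Z^j|/|Z|$ does not depend on $Z$, is proportional to $\lambda_k^{-j}$, and by \eqref{eq:u} satisfies
\begin{equation}\label{eq:pi}
\frac{\lambda_k^{-j}}{(1+2\eta_k)S_k}\le\pi_k(j)\le\frac{\lambda_k^{-j}}{S_k}.
\end{equation}

The subintervals of $Z$ that correspond to $R_j$ and $R_j'$ are called \emph{return intervals}. They follow $w(w_k^+F_kW_k)^jw_k^+F_k$ and then $K_k$ or $K_k^+$, respectively. The corresponding iterate of $T$ is the \emph{return map}. Its image contains $B_2$, and by Lemma \ref{lem:small} its slope is at least
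\begin{equation}\label{eq:slope}
\big(\eta_k|Z^j|\big)^{-1}\ge s.
\end{equation}
The branches other than $B_0$ also count as return intervals, with return map $T$.

Let $X$ be the set of points that lie in a tube of every generation. Up to a countable set, $[0,1]$ is the disjoint union of $X$ and the return intervals. Each point of $X$ has a sequence of \emph{digits} $j_k\in J_k$.

\begin{lem}\label{lem:exact}
Every tube is the cylinder of its word, and $T$ is topologically exact.
\end{lem}

\begin{proof}
For the first claim it is enough that each endpoint of a tube is sent to a partition point by a proper prefix of its word. This holds for $B_0$. The right endpoint of $Z^j$ is sent to $c_k$ just before $w_k^-$ is read. The left endpoint of $Z^0$ is that of $Z$. For $j\ge1$, the left endpoint of $Z^j$ is sent to that of the tube $E_k$ just before the last displayed copy of $W_k$ in \eqref{eq:tube}. So the claim follows by induction.

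At neutral steps $\pi_k(j)\le1/Q_n\le1/2$, so the lengths of the tubes tend to $0$. Every tube contains a return interval. Hence the union of the return intervals is dense.

Let $J$ be an open interval that contains no return interval. Then it meets at most two of them, and one of these contains half of $J$. So some iterate of $J$ contains an interval of length $s|J|/2$. This cannot be repeated indefinitely, so some iterate of any open interval contains a return interval. A further iterate contains $B_2$ or an interval with endpoint $0$ or $1$. As $B_1$, $B_2$ and $B_6$ map onto $(0,1)$, some iterate contains $(0,1)$.
\end{proof}

\section{Dimension of $L_a$}

We now choose the input sequence. Let $(z_\nu)_{\nu\ge0}$ be a dense sequence in the graph of $g$.
\begin{itemize}
\item If $n$ is a square and $2^\nu$ is the largest power of $2$ dividing $\sqrt n$, let $(a_n,q_n)=z_\nu$.
\item If $n$ is not a square and $i!\le n<(i+1)!$, let $q_n=1$. Let $a_n=\eps$ for even $i$ and $a_n=1-\eps$ for odd $i$.
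\end{itemize}
The rare square indices decide how much time a point of $L_a$ can accumulate. The other indices carry the dimension, and there the point can repeat a loop of the wrong frequency only for a time that is short compared with its past.

Let $f:[0,1]\to[0,1]$ be any function that vanishes to the left of $B_5$ and equals $1$ on $B_6$. It can be the indicator of $B_6$, or a $C^\infty$ function depending only on $s$. Orbits in $X$ never visit $B_5$, so on $X$ the average $A(x,f)$ is the frequency of the letter $6$.

\subsection{Preparation -- exceptional sets}

Put $\rho_n=n^{2n}$. By \eqref{eq:growth} and Lemma \ref{lem:words},
\begin{equation}\label{eq:asym}
p_n=\rho_n^{2+o(1)},\qquad Q_n=\rho_n^{q_n+o(1)},\qquad\sum_{n\le N}\log Q_n\sim\sum_{n\le N}\log\rho_n\sim N^2\log N .
\end{equation}
The last relation holds because the squares have density zero. Note that $\rho_{n+1}=\rho_n^{1+o(1)}$ and $2^n=\rho_n^{o(1)}$.

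For $x\in X$, let $x_n=j_{3n-1}$ be the digit at the $n$th neutral step. Let $t_n$ be the length of the word of the tube of generation $3n-1$ containing $x$. Starting at time $t_n$, the point reads $x_n$ copies of a word of length $p_n$ with $\lfloor a_np_n\rfloor$ sixes. By \eqref{eq:tube} and \eqref{eq:growth},
\begin{equation}\label{eq:time}
t_{n+1}=t_n+x_np_n+O(p_{n+1}).
\end{equation}

Let $0<t\le1$. The numbers $\pi_k(j)\le1$ form a geometric progression, and $|\log\lambda_k|\ge\ell_k^{-1/2}$. So $\sum_j\pi_k(j)^t\le1+\sqrt{\ell_k}/t\le\ell_k/t$. Summing over the tubes of generation $k+1$, we get
\begin{equation}\label{eq:tubesum}
\sum_Z|Z|^t\le(\ell_k/t)^{k+1}.
\end{equation}

\begin{lem}\label{lem:exc}
\begin{enumerate}
\item[(i)] The points whose orbit never enters $X$ form a set of dimension at most $\eps$.
\item[(ii)] $\dim_H\{x\in X:\overline\chi(x)>0\}=0$.
\item[(iii)] The set $X'=\{x\in X:\ x_n>n^3Q_n\text{ for infinitely many }n\}$ has dimension $0$.
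\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:slope} and \eqref{eq:tubesum}, the sum of $(\text{slope})^{-\eps}$ over all return intervals is at most
\[
18s^{-\eps}+\sum_{k\ge0}2s^{-7\eps\ell_k}(\ell_k/\eps)^{k+1}.
\]
Since $k+1\le\log\ell_k$ and $M$ is large, the $k$th term is at most $1/\ell_k$, and the total is less than $1$. All but countably many of the points in question make infinitely many returns. The points with given first $N$ return intervals lie in an interval whose length is at most the product of the inverse slopes. These lengths are at most $s^{-N}$, and the sum of their $\eps$th powers is at most $1$.

(ii) By Lemma \ref{lem:words}(iv), the first $n$ letters of a point of $X$ involve $O(\log n)$ steps. They are determined by the numbers $\min(j_k,n)$ for those steps. So only $\exp(O(\log^2n))$ cylinders in $\mathcal Z_n$ meet $X$. If $\overline\chi(x)>c>0$, then $|Z_n(x)|\le e^{-cn}$ for infinitely many $n$. The sum of the $t$th powers of the lengths of all such cylinders converges for every $t>0$.

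(iii) For $k=3n-1$, we get from \eqref{eq:pi} that $\sum_{j>n^3Q_n}\pi_k(j)^t\le e^{-tn^3}\ell_k/t$. So the tubes of generation $3n$ with $x_n>n^3Q_n$ satisfy
\[
\sum_Z|Z|^t\le e^{-tn^3}(\ell_{3n-1}/t)^{3n}=\exp\big(-tn^3+O_t(n^2\log n)\big).
\]
This is summable in $n$ for every $t\in(0,1]$.
\end{proof}

Parts (i) and (ii), together with Proposition \ref{prop:HR}, prove Theorem \ref{thm:main}(3). For $x\in X\setminus X'$, it follows from \eqref{eq:asym} and \eqref{eq:time} that
\begin{equation}\label{eq:crude}
x_n\le\rho_n^{q_n+o(1)}\quad\text{and}\quad t_n\le\rho_n^4\qquad\text{for all large }n.
\end{equation}

\subsection{Upper bound}

Extend $g$ by $0$ outside $[\eps,1-\eps]$. It remains upper semicontinuous.

\begin{prop}\label{prop:up}
For $0<\gamma<1$, the set of $x\in X$ for which $a=A(x,f)$ exists and $g(a)<\gamma$ has dimension at most $\gamma$.
\end{prop}

\begin{proof}
Let $x$ be such a point. By Lemma \ref{lem:exc} we may assume $x\notin X'$. The number $a$ lies outside the closed set $\{g\ge\gamma\}$, and it differs from at least one of $\eps$ and $1-\eps$. Hence there are $\theta>0$ and infinitely many $i$ with the following property: putting $N'=i!$ and $N=(i+1)!$, every $n\in[N',N)$ satisfies
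\[
q_n<\gamma\qquad\text{or}\qquad|a_n-a|\ge\theta .
\]
We consider only such $i$, and take them large.

In the first case, $x_n\le\rho_n^{\gamma+o(1)}$ by \eqref{eq:crude}. In the second case we claim that $x_np_n\le t_n$. Otherwise, since the averages of $x$ converge, the frequency of sixes between the times $t_n$ and $t_n+x_np_n$ is $a+o(1)$. But this frequency is within $1/p_n$ of $a_n$, a contradiction.

In both cases \eqref{eq:time} gives $t_{n+1}\le2t_n+\rho_n^{2+\gamma+o(1)}$. Starting from $t_{N'}\le\rho_{N'}^4$, we obtain
\[
t_n\le2^n\big(\rho_{N'}^4+\rho_n^{2+\gamma+o(1)}\big)\le\rho_{N'}^4\,\rho_n^{2+\gamma+o(1)},\qquad N'\le n<N .
\]
Fix $\gamma'>\gamma$. Returning to the two cases, we find that
\begin{equation}\label{eq:digits}
x_n\le\rho_{N'}^4\,\rho_n^{\gamma'}\qquad\text{for all }n<N.
\end{equation}
For $n<N'$ this holds simply because $x_n\le t_{N'}$.

Let $\mathcal C_i$ be the family of tubes of generation $3(N-1)$ whose digits satisfy \eqref{eq:digits}. It does not depend on $x$ or $a$, and $x$ is covered by $\mathcal C_i$ for infinitely many $i$. The contracting digits can be chosen in $\exp(O(N\log N))$ ways, and $N\log\rho_{N'}=o(N^2\log N)$. So by \eqref{eq:asym},
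\[
\#\mathcal C_i\le\exp\big((\gamma'+o(1))N^2\log N\big).
\]
Each tube in $\mathcal C_i$ has length at most $\prod_{n<N}Q_n^{-1}=\exp(-(1+o(1))N^2\log N)$. Thus $\sum_i\sum_{Z\in\mathcal C_i}|Z|^t<\infty$ for all $t>\gamma'$, and the proposition follows.
\end{proof}

The sets $L_a$ are invariant, and the inverse branches of $T$ are affine. So Lemma \ref{lem:exc}(i) and Proposition \ref{prop:up} give
\[
\dim_H\bigcup_{a:\,g(a)<\gamma}L_a\le\max(\eps,\gamma).
\]
This proves the upper bounds in parts (1) and (2) of Theorem \ref{thm:main}.

\subsection{Lower bound}

\begin{prop}\label{prop:low}
For $a\in[\eps,1-\eps]$ we have $\dim_H(L_a\cap X)\ge g(a)$.
\end{prop}

\begin{proof}
Fix $0<\gamma<g(a)$. There are squares $n_1<n_2<\dots$ such that
\[
n_{i+1}/n_i\to1,\qquad(a_{n_i},q_{n_i})\to(a,g(a)).
\]
Indeed, each $z_\nu$ is used along the squares of an arithmetic progression. So we take a sequence of points $z_\nu$ converging to $(a,g(a))$, and pass from each progression to the next sufficiently late.

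We allow the following digits:
\begin{itemize}
\item $j_k=m_k+1$ at contracting steps;
\item $x_n=\lfloor Q_n\rfloor$ if $n$ is one of the $n_i$, and $x_n=0$ for other squares;
\item any $x_n\le\min(Q_n,\rho_n^\gamma)$ if $n$ is not a square.
\end{itemize}
At a contracting step the closure of the chosen tube lies inside the previous tube. Hence each allowed sequence defines one point of $X$. Let $Y$ be the set of these points.

We first show that $Y\subset L_a$. Let $x\in Y$ and $t_n\le\tau<t_{n+1}$. Call a time less than $\tau$ good if it belongs to a loop of one of the steps $3n_i-1$ that is completed by time $\tau$. By \eqref{eq:time}, at most $\rho_n^{2+\gamma+o(1)}$ times are not good. On the other hand, if $n_i<n\le n_{i+1}$, then
\[
\tau\ge\lfloor Q_{n_i}\rfloor p_{n_i}=\rho_n^{2+g(a)+o(1)}.
\]
So the proportion of good times tends to $1$. The frequency of sixes in the loop of step $3n_i-1$ tends to $a$. Hence $A(x,f)=a$.

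Let $\mu$ be the measure on $Y$ for which the allowed digits are independent and uniformly distributed. By \eqref{eq:asym}, a tube of generation $3N$ that meets $Y$ has measure $\exp(-(\gamma+o(1))N^2\log N)$. By \eqref{eq:pi}, an allowed digit has $\pi_k(j)\ge1/4$ at a contracting step and $\pi_k(j)\ge1/(6Q_n)$ at a neutral step. So such a tube has length at least
\[
r_N=\prod_{n\le N}(96Q_n)^{-1}=\exp\big(-(1+o(1))N^2\log N\big).
\]
An interval $J$ with $r_{N+1}\le|J|<r_N$ meets at most two of these tubes. Therefore $\mu(J)\le|J|^{\gamma+o(1)}$, and $\dim_HY\ge\gamma$ by the mass distribution principle.
\end{proof}

This completes parts (1) and (2). For part (4), take the set $L_a\cap X\setminus X'$, which has dimension $g(a)$. For $x$ in this set, $Z_{t_n}(x)$ is a tube of generation $3n-1$ by Lemma \ref{lem:exact}. Hence
\[
-\log|Z_{t_n}(x)|\ge(1+o(1))n^2\log n .
\]
By \eqref{eq:crude} we have $\log t_n\le8n\log n$, and so $(\log t_n)^2/\log\log t_n\le64n^2\log n$ for large $n$. Theorem \ref{thm:main} is proved.

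\section{Points with quickly shrinking cylinders}

In this section $T$ is an arbitrary piecewise monotone map, and we prove Theorem \ref{thm:log}. We code cylinders by paths in a version of Hofbauer's Markov diagram \cite{H1}. The new point is that after erasing $O(\log n)$ loops, a path of length $n$ makes only $O(\log n)$ jumps. Implied constants depend only on the number of branches.

Each branch has two \emph{ends}, that is, endpoints approached from inside the branch. For an end $c$ and $\ell\ge1$, let $N_\ell(c)$ be the $\ell$-cylinder adjacent to $c$. We call $\ell$ a \emph{cutting time} of $c$ if $N_{\ell+1}(c)\ne N_\ell(c)$. In that case $\ell^-$ denotes the previous cutting time, or $0$ if there is none.

The vertices of our graph are the pairs $(c,\ell)$. There is one edge out of $(c,\ell)$ for each $(\ell+1)$-cylinder $P\subset N_\ell(c)$, and there are three cases.
\begin{itemize}
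\item If $P=N_{\ell+1}(c)$, the edge leads to $(c,\ell+1)$.
\item If $P$ shares no endpoint with $N_\ell(c)$, then $T^\ell P$ is a branch. The edge leads to $(c',1)$, where $c'$ is the left end of that branch.
\item Otherwise $P$ shares with $N_\ell(c)=N_{\ell^-+1}(c)$ only the endpoint opposite to $c$. The map $T^{\ell^-}$ takes this endpoint to an end $c'$, and $T^\ell$ takes the other endpoint of $P$ to a partition point. So $T^{\ell^-}P=N_{\ell-\ell^-+1}(c')$, and the edge leads to $(c',\ell-\ell^-+1)$.
\end{itemize}
Edges of the last two kinds are called \emph{jumps}. They occur only at cutting times.

Let $Z\in\mathcal Z_n$, and let $Z_m$ be the $m$-cylinder containing it. We attach to $Z$ a path with $n$ vertices such that, if $(c,\ell)$ is the $m$th vertex, then
\begin{equation}\label{eq:vertex}
T^{m-\ell}Z_m=N_\ell(c).
\end{equation}
It starts at $(c,1)$, where $c$ is the left end of $Z_1$, and it leaves the $m$th vertex along the edge $P=T^{m-\ell}Z_{m+1}$. The path determines $Z$.

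Call a vertex $(c,\ell)$ with $\ell\le n$ \emph{marked} if $\ell$ is a power of $2$ (including $1$), or if $\ell$ is a cutting time of $c$ with $\ell-\ell^-+1>\ell/2$. The second condition says that $\ell-2>2(\ell^--2)$. So there are $O(\log n)$ marked vertices.

Now walk along the path of $Z$. On reaching a marked vertex, erase the loop up to the last visit to that vertex. What remains is the \emph{reduced path}. It visits each marked vertex at most once.

\begin{lem}\label{lem:reduced}
There are at most $\exp(O(\log^2n))$ reduced paths.
\end{lem}

\begin{proof}
Along any edge $\ell$ increases by at most $1$. So $\lfloor\log_2\ell\rfloor$ increases only on arrival at a marked vertex, and then by $1$. On a reduced path its total increase is therefore $O(\log n)$. A jump from an unmarked vertex decreases it by at least $1$. Hence a reduced path has $O(\log n)$ jumps. It is determined by its first vertex, its final value of $\ell$, and, for each jump, the value of $\ell$ and the last letter of $P$.
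\end{proof}

Consider a loop of length $k$ at $(c,\ell)$, running from the $m$th to the $(m+k)$th vertex of a path. By \eqref{eq:vertex}, $J=T^{m-\ell}Z_{m+k}$ is an $(\ell+k)$-cylinder in $N_\ell(c)$ with $T^kJ=N_\ell(c)$. It depends only on the loop, and different loops of length $k$ give disjoint intervals $J$. Put $r(J)=1/\sup_J|(T^k)'|$. Then
\begin{equation}\label{eq:loop}
\frac{|Z_{m+k}|}{|Z_m|}\le e^{\Theta_n}\frac{|J|}{|N_\ell(c)|}\le e^{2\Theta_n}r(J).
\end{equation}

\begin{lem}\label{lem:loops}
If $t>\dhyp T$, then $\sum r(J)^t\le1$, where the sum is over the loops of a given length $k$ at a given vertex.
\end{lem}

\begin{proof}
Suppose that the sum $\Sigma$ exceeds $1$. As $r(J)\le|J|/|N_\ell(c)|\le1$, it has at least two terms. All but countably many sequences of the intervals $J$ are the $T^k$-itinerary of exactly one point. So the Bernoulli measure with weights $b_J=r(J)^t/\Sigma$ defines an ergodic $T^k$-invariant measure on $[0,1]$. The average $\mu$ of its first $k$ images under $T$ is ergodic for $T$ and has positive entropy. Moreover,
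\[
kh(\mu)=-\sum b_J\log b_J=\log\Sigma-t\sum b_J\log r(J)>tk\chi(\mu).
\]
This contradicts $t>\dhyp T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
A cylinder $Z\in\mathcal Z_n$ is determined by its reduced path and the erased loops. There is at most one loop at each marked vertex, and its length is at most $n$. By \eqref{eq:loop}, $|Z|$ is at most the product of the numbers $e^{2\Theta_n}r(J)$ over these loops. Lemmas \ref{lem:reduced} and \ref{lem:loops} give
\[
\sum_{Z\in\mathcal Z_n}|Z|^t\le\exp\big(O(\log^2n)\big)\big(1+ne^{2\Theta_n}\big)^{O(\log n)},
\]
which is \eqref{eq:sum}.

Now let $\Theta_n=O(\log n)$. We may assume $\dhyp T<1$. For $\dhyp T<t\le1$, the sum in \eqref{eq:sum} is at most $\exp(C_1\log^2n)$ for some $C_1$. Let $\delta>0$. Every $x\in D_*$ satisfies $|Z_n(x)|^\delta\le\exp(-(C_1+1)\log^2n)$ for infinitely many $n$. The sum of $|Z|^{t+\delta}$ over all cylinders with this property is at most $\sum_n\exp(-\log^2n)<\infty$. Hence $\dim_HD_*\le t+\delta$.
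\end{proof}

\section{Examples}

We first place the maps of Theorem \ref{thm:main} in the picture of \cite{JR}. At the neutral step $k=3n-1$, the interval $R_j\subset E_k$ is mapped over $\overline{E_k}$ after $j$ loops and a number of further iterates that does not depend on $j$. So $R_j$ and $R_{j+1}$ generate a horseshoe that stays away from the partition points. For large $j$, its invariant measures have $\int f\,d\mu$ within $2/p_n$ of $a_n$, and Lyapunov exponent less than $2/(p_nQ_n)$. Every point of $[\eps,1-\eps]$ is a limit point of $(a_n)$, so all the levels that we prescribe are parabolic.

Taking $g\equiv1$, we get $\dim_HL_a=1$ on all of $[\eps,1-\eps]$, although $\dhyp T\le\eps$. So \eqref{eq:JR} can be strict at every point of an interval.

Taking $g\equiv\eps$, we get a topologically exact piecewise linear map and a smooth potential whose Birkhoff averages converge only on a set of dimension $\eps$. In particular the generic points of all invariant measures together have dimension at most $\eps$, and there is no physical measure.

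The function $g$ may also be continuous and nowhere differentiable. It may equal $1$ on a given closed set and $1/2$ elsewhere. It may equal $1/2+1/q$ at each reduced fraction $p/q$ and $1/2$ at the irrationals, and then the spectrum is discontinuous exactly at the rational levels of $[\eps,1-\eps]$.

Our construction uses the discontinuities of $T$ in an essential way, and we do not know whether such spectra occur for the smooth maps of \cite{A}. We also do not know whether the Birkhoff spectrum of a topologically exact piecewise linear map must be upper semicontinuous on $H_p$.

\end{document}
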